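\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\id}{id}

\title{The theorems of Blanchard and Deligne for $\del\delbar$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\del\delbar$-Lemma; holomorphic fibre bundle; Leray spectral sequence; descent; torus action}
\subjclass[2020]{32Q99; 32L05; 32C35; 55R20}

\begin{document}

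\begin{abstract}
We prove that a compact holomorphic fibre bundle with K\"ahler fibre and connected structure group satisfies the $\del\delbar$-Lemma if and only if its base does and the first Betti numbers add up. No metric condition is imposed on the base or on the total space. We also show that the Leray spectral sequence of a holomorphic submersion between $\del\delbar$-manifolds degenerates whenever the monodromy is unipotent, and that complex tori act homologically injectively on $\del\delbar$-manifolds. A quotient built from the Iwasawa manifold shows that the first two results fail for monodromy of order two.
\end{abstract}

\maketitle

\section*{Introduction}

Two classical theorems govern fibrations in K\"ahler geometry. A.~Blanchard proved in \cite{blanchard} that a compact holomorphic bundle $X\to B$ with K\"ahler fibre $F$ and connected structure group is K\"ahler exactly when $B$ is K\"ahler and $b_1(X)=b_1(B)+b_1(F)$. P.~Deligne, extending an argument of Blanchard, proved in \cite{deligne-1968} that the Leray spectral sequence of a holomorphic submersion from a compact K\"ahler manifold degenerates. In both theorems a K\"ahler class on $X$ is the main tool: its top power on the fibres makes $H^\bullet(B)\to H^\bullet(X)$ injective, and the Hard Lefschetz theorem does the rest.

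A \emph{$\del\delbar$-manifold} is a compact complex manifold satisfying the $\del\delbar$-Lemma of \cite{dgms}. Such a manifold has a Hodge decomposition, but it need not have any class that is positive on the fibres of a given map. Its submanifolds need not even satisfy the $\del\delbar$-Lemma, as W.~Liu and S.~Rao have shown in \cite{liu-rao}. So one may ask whether the two theorems hold for $\del\delbar$-manifolds, and in particular whether the $\del\delbar$-Lemma descends from the total space of a bundle to its base.

The results on descent known to us start from the injectivity of the pull-back in cohomology. This is the case for modifications \cite[Theorem 5.22]{dgms}, for projective and flag bundles \cite{stelzig, meng}, and for the criterion in \cite{astt}. For a principal torus bundle, injectivity is precisely what is in doubt. If the base is a $\del\delbar$-manifold, a Chern class that dies on $X$ violates the $\del\delbar$-Lemma already in degree at most two. If nothing is known about the base, this argument is not available.

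In this paper we prove the following.

\smallskip
\noindent{\bfseries Theorem} (see Theorem \ref{thm:main} and Corollary \ref{cor:bundle}){\bfseries .}
{\itshape
Let $f\colon X\to B$ be a holomorphic fibre bundle of compact connected complex manifolds, with connected K\"ahler fibre $F$. Suppose that $\pi_1(B)$ acts trivially on $H^\bullet(F;\C)$, as it does when the structure group is connected. Then the following are equivalent:
\begin{itemize}
\item $X$ satisfies the $\del\delbar$-Lemma;
\item $B$ satisfies the $\del\delbar$-Lemma and $b_1(X)=b_1(B)+b_1(F)$.
\end{itemize}
The same holds for every holomorphic submersion with connected K\"ahler fibres, trivial monodromy and constant periods.
}
\smallskip

The passage from $X$ to $B$ is the new part. The fibre powers $X\times_B\cdots\times_BX$ have sections over $X$, and this forces them to be $\del\delbar$-manifolds. They compute the Dolbeault cohomology of $B$, as in Deligne's cohomological descent \cite{deligne-1974}. Each class of $B$ that dies on $X$ then contributes positively to the number $\sum(q-p)\,h^{p,q}(B)$, which is zero by Serre duality.

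We then treat submersions between $\del\delbar$-manifolds with arbitrary fibres. The Leray spectral sequence degenerates if the monodromy is unipotent (Theorem \ref{thm:leray}), and it need not degenerate if the monodromy has order two (Proposition \ref{prop:example}). We also extend to $\del\delbar$-manifolds the homological injectivity of complex torus actions, proved in the K\"ahler case by J.~B.~Carrell in \cite{carrell} (Theorem \ref{thm:torus}). One case is left undecided: we do not know whether the hypothesis on the periods can be dropped in the passage from $X$ to $B$, see Question \ref{quest}.

\section{The $\del\delbar$-Lemma and holomorphic submersions}

\subsection{The $\del\delbar$-Lemma}
Let $X$ be a compact complex manifold and let $A^{\bullet,\bullet}(X)$ be its double complex of smooth complex forms. We write $H^k(X)$ for the de Rham cohomology with complex coefficients, and $h^{p,q}(X):=\dim H^{p,q}_{\delbar}(X)$. The subspace $\F^pH^k(X)$ consists of the classes of closed forms in $\bigoplus_{r\geq p}A^{r,k-r}(X)$.

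The manifold $X$ \emph{satisfies the $\del\delbar$-Lemma} if every $d$-exact form in $\ker\del\cap\ker\delbar$ is $\del\delbar$-exact. Equivalently, the Bott-Chern cohomology $H^{\bullet,\bullet}_{BC}(X)$ injects into $H^\bullet(X)$. We use the following facts.

\begin{thm}[{\cite[\S5, \S6]{dgms}}]\label{thm:dgms}
A compact complex manifold $X$ satisfies the $\del\delbar$-Lemma if and only if its Fr\"olicher spectral sequence degenerates at $E_1$ and
\[ H^k(X)\;=\;\F^pH^k(X)\oplus\overline{\F^{k-p+1}H^k(X)}\qquad\text{for all } k,p\;. \]
In this case the natural maps from $H_{BC}(X)$ to $H_{\delbar}(X)$, $H_\del(X)$ and $H(X)$ are isomorphisms. Moreover, the inclusions and projections
\begin{align}
\left(A(X),\delbar\right)\;\longleftarrow\;\left(\ker\del,\delbar\right)\;&\longrightarrow\;\left(H_\del(X),0\right)\;,\label{eq:formal-dolb}\\
\left(A(X),d\right)\;\longleftarrow\;\left(\ker d^c,d\right)\;&\longrightarrow\;\left(H_{d^c}(X),0\right)\label{eq:formal-dr}
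\end{align}
are quasi-isomorphisms of differential algebras.
\end{thm}

Both diagrams commute with pull-back by holomorphic maps. The statement about \eqref{eq:formal-dolb} is purely algebraic and holds for any bounded double complex satisfying the $\del\delbar$-Lemma.

\subsection{Monodromy and periods}\label{subsec:periods}
By a \emph{fibration} we mean a surjective holomorphic submersion $f\colon X\to B$ between compact connected complex manifolds, with connected fibres $F_b$ of dimension $m\geq1$. We fix one fibre $F$ and denote by $r\colon H^\bullet(X)\to H^\bullet(F)$ the restriction. The \emph{monodromy} is the action of $\pi_1(B)$ on $H^\bullet(F)$.

If the monodromy is trivial, parallel transport identifies every $H^\bullet(F_b)$ with $H^\bullet(F)$. We then say that $f$ has \emph{constant periods} if the subspaces $\F^pH^k(F_b)$ do not depend on $b$.

Suppose that all the fibres are K\"ahler. Then the sheaves $R^qf_*\Omega^p_{X/B}$ are locally free and commute with base change. They are the graded pieces of the Hodge filtration of $R^{p+q}f_*\C\otimes\mathcal O_B$, see \cite[\S10.2]{voisin}. Hence, if the monodromy is trivial and the periods are constant,
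\begin{equation}\label{eq:hodge-bundles}
R^qf_*\Omega^p_{X/B}\;\simeq\;H^{p,q}_{\delbar}(F)\otimes\mathcal O_B\;.
\end{equation}

\section{Some results on fibrations}

\subsection{Classical results}
We first recall Blanchard's criterion. It is used only in Corollary \ref{cor:towers}.

\begin{thm}[{\cite{blanchard}}]\label{thm:blanchard}
Let $X\to B$ be a holomorphic fibre bundle with connected structure group, whose base $B$ and fibre $F$ are compact connected K\"ahler manifolds. Then $X$ is K\"ahler if and only if $b_1(X)=b_1(B)+b_1(F)$.
\end{thm}

The next lemma is also due to Blanchard. We include the proof, because we apply it to bases that are not K\"ahler.

\begin{lemma}\label{lemma:blanchard}
Let $f\colon X\to B$ be a fibration with trivial monodromy and with $F$ K\"ahler. The following are equivalent:
\begin{enumerate}
\item[(i)] $b_1(X)=b_1(B)+b_1(F)$;
\item[(ii)] $f^*\colon H^2(B)\to H^2(X)$ is injective;
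\item[(iii)] $r\colon H^\bullet(X)\to H^\bullet(F)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The Leray spectral sequence has $E_2=H^\bullet(B)\otimes H^\bullet(F)$. By the exact sequence
\[ 0\to H^1(B)\to H^1(X)\to H^1(F)\stackrel{d_2}{\longrightarrow}H^2(B)\to H^2(X)\;, \]
both (i) and (ii) say that $d_2$ vanishes on $H^1(F)$, and (iii) implies this.

Conversely, assume that $d_2$ vanishes on $H^1(F)$ and that $E_j=E_2$ for some $j\geq2$. On $H^\bullet(F)$ we can write $d_j=\sum_i\beta_i\otimes\theta_i$, where the $\beta_i$ form a basis of $H^j(B)$. Each $\theta_i$ is a derivation of $H^\bullet(F)$ of negative degree that vanishes on $H^1(F)$. It suffices to show that every such derivation $\theta$ is zero, for then the spectral sequence degenerates by induction on $j$.

Let $\omega$ be a K\"ahler class of $F$. If $\theta$ has degree $-1$, then $0=\theta(\omega^ma)=m\,\omega^{m-1}\theta(\omega)\,a$ for all $a\in H^1(F)$. So $\theta(\omega)=0$, by Poincar\'e duality and Hard Lefschetz. If $\theta$ has degree $-2$, then $0=\theta(\omega^{m+1})=(m+1)\,\theta(\omega)\,\omega^m$. Thus $\theta(\omega)=0$ in every case.

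Now let $x\in H^k(F)$ be primitive, with $k\leq m$. Then $\omega^{m-k+1}\theta(x)=\theta(\omega^{m-k+1}x)=0$. Multiplication by $\omega^{m-k+1}$ is injective in degrees below $k$, so $\theta(x)=0$. By the Lefschetz decomposition, $\theta=0$.
\end{proof}

\subsection{From the base to the total space}
The following proposition combines the Leray--Hirsch theorem with the estimate of Hodge numbers that underlies the spectral sequence of A.~Borel \cite{borel}. For related statements, see \cite{meng}.

\begin{prop}\label{prop:ascent}
Let $f\colon X\to B$ be a fibration with K\"ahler fibres, trivial monodromy and constant periods. If $B$ satisfies the $\del\delbar$-Lemma and $b_1(X)=b_1(B)+b_1(F)$, then $X$ satisfies the $\del\delbar$-Lemma.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:blanchard} the map $r$ is surjective. So $H^\bullet(X)$ is a free $H^\bullet(B)$-module, and $\dim H^\bullet(X)=\dim H^\bullet(B)\cdot\dim H^\bullet(F)$.

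\smallskip
\paragraph{\bfseries Step 1} {\itshape The Fr\"olicher spectral sequence of $X$ degenerates at $E_1$, the Hodge numbers of $X$ are those of $B\times F$, and $r$ maps $\F^pH^\bullet(X)$ onto $\F^pH^\bullet(F)$.}

The bundle $\Omega^p_X$ has a filtration with quotients $f^*\Omega^i_B\otimes\Omega^{p-i}_{X/B}$. By \eqref{eq:hodge-bundles}, the Leray spectral sequence of the $i$-th quotient has $E_2^{a,c}=H^{i,a}_{\delbar}(B)\otimes H^{p-i,c}_{\delbar}(F)$. Therefore
\begin{equation}\label{eq:borel}
h^{p,q}(X)\;\leq\;\sum_{i,a}h^{i,a}(B)\,h^{p-i,q-a}(F)\;.
\end{equation}
Since $B$ and $F$ are $\del\delbar$-manifolds, the right-hand sides add up to $\dim H^\bullet(X)$. By the Fr\"olicher inequality, the left-hand sides add up to at least this number. Hence \eqref{eq:borel} is always an equality, and the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$.

Equality in \eqref{eq:borel} also means that all the spectral sequences used to obtain it degenerate. In particular the maps
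\[ H^q(X,\Omega^p_X)\to H^q(X,\Omega^p_{X/B})\to H^0(B,R^qf_*\Omega^p_{X/B})=H^{p,q}_{\delbar}(F) \]
are surjective. Their composite is the restriction to $F$. So $r$ is surjective on the graded pieces of $\F$, and therefore on each $\F^p$.

\smallskip
\paragraph{\bfseries Step 2} {\itshape For all $k$ and $p$, one has $\F^pH^k(X)\cap\overline{\F^{k-p+1}H^k(X)}=0$.}

By Step 1 there is a graded linear section $\sigma$ of $r$ that preserves $\F$. The Leray--Hirsch map
\[ \Phi\colon H^\bullet(B)\otimes H^\bullet(F)\to H^\bullet(X)\;,\qquad \beta\otimes x\mapsto f^*\beta\wedge\sigma(x)\;, \]
is an isomorphism of $H^\bullet(B)$-modules. It maps $\F^p$ into $\F^p$, where the source has the tensor product filtration. By Step 1 the dimensions agree, so $\Phi(\F^p)=\F^p$.

Let $L^s\subseteq H^\bullet(X)$ be the ideal generated by $f^*H^{\geq s}(B)$. It is stable under conjugation and equals $\Phi\left(H^{\geq s}(B)\otimes H^\bullet(F)\right)$. In particular $L^1=\ker r$. So the induced isomorphism $H^s(B)\otimes H^\bullet(F)\to L^s/L^{s+1}$ does not depend on $\sigma$, and it commutes with conjugation.

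Take $u\in L^s\cap\F^pH^k(X)\cap\overline{\F^{k-p+1}H^k(X)}$. By the above, its class in $L^s/L^{s+1}$ corresponds to an element of $\F^p\cap\overline{\F^{k-p+1}}$ in $H^s(B)\otimes H^{k-s}(F)$. This space is a Hodge structure of weight $k$, so the element is zero and $u\in L^{s+1}$. By induction on $s$, we get $u=0$.

\smallskip
Finally, $h^{p,q}(X)=h^{q,p}(X)$ by Step 1. So the two subspaces in Step 2 have complementary dimensions, and Theorem \ref{thm:dgms} applies.
\end{proof}

\subsection{From the total space to the base}
For a fibration $f\colon X\to B$, let $X^{[s]}:=X\times_B\cdots\times_BX$, with $s$ factors, and $X^{[0]}:=B$. These are compact complex manifolds. The next result makes no assumption on the fibres or on the monodromy.

\begin{thm}\label{thm:descent}
Let $f\colon X\to B$ be a fibration such that $X^{[s]}$ satisfies the $\del\delbar$-Lemma for every $s\geq1$. Then $f^*$ is injective on Dolbeault and de Rham cohomology, and $B$ satisfies the $\del\delbar$-Lemma.
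\end{thm}

\begin{proof}
Let $\pi_0,\dots,\pi_s\colon X^{[s+1]}\to X^{[s]}$ be the maps that forget one coordinate, and put $\delta:=\sum_i(-1)^i\pi_i^*$.

\smallskip
\paragraph{\bfseries Step 1} {\itshape For all $p$ and $q$, the following sequence is exact:}
\[ 0\to A^{p,q}(B)\stackrel{\delta}{\longrightarrow}A^{p,q}(X^{[1]})\stackrel{\delta}{\longrightarrow}A^{p,q}(X^{[2]})\stackrel{\delta}{\longrightarrow}\cdots \]

This is the standard argument, compare \cite[\S8]{murray}. Cover $B$ by finitely many open sets $U_j$ over which $f$ has holomorphic sections $\sigma_j$. Take a subordinate partition of unity $\{\rho_j\}$. Over $U_j$, let $\tau_j\colon X^{[s]}\to X^{[s+1]}$ insert $\sigma_j(b)$ as the $0$-th coordinate of a point lying over $b$. Then $\pi_0\tau_j=\id$ and $\pi_{i+1}\tau_j=\tau_j\pi_i$. So the operator $h:=\sum_j\rho_j\,\tau_j^*$ preserves the bidegree and satisfies $h\delta+\delta h=\id$.

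\smallskip
\paragraph{\bfseries Step 2} {\itshape Let $V^{s;p,q}$ be the $s$-th cohomology group of the complex $\big(H^{p,q}_{\delbar}(X^{[\bullet+1]}),\delta\big)$, and let $v^{s;p,q}$ be its dimension. Then}
\begin{equation}\label{eq:descent-numbers}
h^{p,q}(B)\;=\;\sum_{s\geq0}v^{s;p,q-s}\qquad\text{\itshape and}\qquad v^{s;p,q}\;=\;v^{s;q,p}\;.
\end{equation}

Fix $p$, and consider the first-quadrant double complex $K^{s,t}:=A^{p,t}(X^{[s+1]})$ with differentials $\delta$ and $(-1)^s\delbar$. By Step 1 its total cohomology is $H^{p,\bullet}_{\delbar}(B)$. The filtration by $s$ gives a spectral sequence
\[ E_2^{s,t}=V^{s;p,t}\;\Longrightarrow\;H^{p,s+t}_{\delbar}(B)\;, \]
whose edge map $H^{p,q}_{\delbar}(B)\to V^{0;p,q}\subseteq H^{p,q}_{\delbar}(X)$ is $f^*$.

Apply \eqref{eq:formal-dolb} to each $X^{[s+1]}$. The maps $\pi_i$ are holomorphic, so we get morphisms of double complexes, and they are isomorphisms on $E_1$. They connect $K$ to the double complex $H^{p,t}_\del(X^{[s+1]})$, whose second differential is zero. Hence the spectral sequence degenerates at $E_2$, which gives the first formula.

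The isomorphisms $H_{BC}\simeq H_{\delbar}$ commute with $\delta$. Conjugation also commutes with $\delta$, and it exchanges $H^{p,q}_{BC}$ and $H^{q,p}_{BC}$. This gives the second formula.

\smallskip
\paragraph{\bfseries Step 3} {\itshape One has $V^{s;p,q}=0$ for all $s>0$.}

By the first formula in \eqref{eq:descent-numbers}, only finitely many of the numbers $v^{s;p,q}$ are non-zero. Using both formulas, we find
\[ \sum_{p,q}(q-p)\,h^{p,q}(B)\;=\;\sum_{s,p,t}(s+t-p)\,v^{s;p,t}\;=\;\sum_{s,p,t}s\,v^{s;p,t}\;. \]
Let $n=\dim B$. By Serre duality $h^{p,q}(B)=h^{n-p,n-q}(B)$, and the substitution $(p,q)\mapsto(n-p,n-q)$ changes the sign of $q-p$. So the left-hand side is zero. All the terms on the right are non-negative, hence they all vanish.

\smallskip
\paragraph{\bfseries Step 4} {\itshape Conclusion.}

By Step 3, $f^*$ identifies $H^{p,q}_{\delbar}(B)$ with $V^{0;p,q}$. So $f^*$ is injective on Dolbeault cohomology, and $h^{p,q}(B)=h^{q,p}(B)$. Since the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$, so does that of $B$. Therefore $f^*$ is injective on the graded pieces of the Hodge filtration, and hence on $H^\bullet(B)$.

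The map $f^*$ preserves $\F$ and commutes with conjugation. It follows that $\F^pH^k(B)\cap\overline{\F^{k-p+1}H^k(B)}=0$. These two subspaces have complementary dimensions, by the symmetry of the Hodge numbers. We conclude by Theorem \ref{thm:dgms}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $f\colon X\to B$ be a fibration with K\"ahler fibres, trivial monodromy and constant periods. Then $X$ satisfies the $\del\delbar$-Lemma if and only if $B$ does and $b_1(X)=b_1(B)+b_1(F)$. In this case $X$ has the same Hodge numbers as $B\times F$.
\end{thm}

\begin{proof}
One implication is Proposition \ref{prop:ascent}, and the last assertion is Step 1 of its proof.

Suppose that $X$ satisfies the $\del\delbar$-Lemma. For $s\geq1$, consider the first projection $g\colon X^{[s+1]}\to X$. It is a fibration whose fibre over $x$ is the K\"ahler manifold $(F_{f(x)})^s$. By the K\"unneth formula it has trivial monodromy and constant periods.

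The diagonal is a section of $g$, so $g^*$ is injective on $H^2(X)$. By Lemma \ref{lemma:blanchard}, $b_1(X^{[s+1]})=b_1(X)+b_1(F^s)$. Proposition \ref{prop:ascent}, applied to $g$, shows that $X^{[s+1]}$ satisfies the $\del\delbar$-Lemma.

By Theorem \ref{thm:descent}, $B$ satisfies the $\del\delbar$-Lemma and $f^*$ is injective. The equality of Betti numbers follows from Lemma \ref{lemma:blanchard}.
\end{proof}

\begin{cor}\label{cor:bundle}
Let $f\colon X\to B$ be a fibration that is a holomorphic fibre bundle, with K\"ahler fibre $F$ and trivial monodromy. Then $X$ satisfies the $\del\delbar$-Lemma if and only if $B$ does and $b_1(X)=b_1(B)+b_1(F)$.
\end{cor}

\begin{proof}
In a holomorphic local trivialization the Hodge filtration of the fibres is constant. Since $B$ is connected, $f$ has constant periods.
\end{proof}

\begin{rem}\label{rem:polarized}
The periods are also constant when the monodromy is trivial and some class in $H^2(F;\R)$ is a K\"ahler class on every fibre. Indeed, the primitive cohomology then forms a polarized variation of Hodge structure over the compact manifold $B$. By the theorem of the fixed part \cite[\S7]{griffiths}, the Hodge components of its flat sections are flat. So Theorem \ref{thm:main} applies to these families too.
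\end{rem}

\subsection{The Leray spectral sequence for arbitrary fibres}
If both $X$ and $B$ are known to be $\del\delbar$-manifolds, no hypothesis on the fibres is needed. The proof uses the collapse of the Eilenberg--Moore spectral sequence for a formal map, which is well known in rational homotopy theory, see \cite{thomas}. It is followed by the argument of Auslander and Buchsbaum for rings of depth zero.

\begin{thm}\label{thm:leray}
Let $f\colon X\to B$ be a fibration between $\del\delbar$-manifolds, and suppose that $\pi_1(B)$ acts unipotently on $H^\bullet(F)$. Then $r$ is surjective. In particular, the monodromy is trivial and the Leray spectral sequence degenerates at $E_2$. Moreover, the Hodge filtration of every fibre defines a Hodge structure of weight $k$ on $H^k(F_b)$, and the periods are constant.
\end{thm}

\begin{proof}
Regard $\C$ as an $A(B)$-module by evaluation at the point $f(F)$. Since the monodromy is nilpotent, restriction induces an isomorphism $\Tor^{A(B)}(\C,A(X))\simeq H^\bullet(F)$, see \cite[Theorem 20.3]{halperin}.

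The diagrams \eqref{eq:formal-dr} for $B$ and $X$ are compatible with $f^*$ and with evaluation. Put $R:=H_{d^c}(B)$ and $M:=H_{d^c}(X)$, and let $\mathfrak m\subset R$ be the ideal of elements of positive degree. We obtain
\[ H^\bullet(F)\;\simeq\;\bigoplus_{s\geq0}\Tor^R_s(\C,M)\;, \]
and $r$ corresponds to the natural map $M\to M/\mathfrak mM=\Tor_0^R(\C,M)$.

The left-hand side is finite-dimensional. So the minimal graded free resolution of $M$ over $R$ has finite length, say $\ell$. Suppose $\ell>0$. Then its last differential $P_\ell\to P_{\ell-1}$ is injective and has entries in $\mathfrak m$. But a non-zero element $e\in R$ of top degree satisfies $e\,\mathfrak m=0$, so this differential kills $eP_\ell\neq0$. Hence $\ell=0$, that is, $M$ is free and $r$ is surjective. The assertions on the monodromy and on the Leray spectral sequence follow from the Leray--Hirsch theorem.

Let $Q$ be the quotient of $H^\bullet(X)$ by the ideal generated by $f^*H^{>0}(B)$. This ideal is a sub-Hodge structure, so each $Q^k$ is a Hodge structure of weight $k$. For every $b$, restriction is an isomorphism of algebras $Q\to H^\bullet(F_b)$ that maps $\F^pQ$ into $\F^pH^\bullet(F_b)$.

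The line $Q^{2m}$ has type $(m,m)$. By Poincar\'e duality, $\F^pQ^k$ is therefore the annihilator of $\F^{m-p+1}Q^{2m-k}$. Every class in $\F^pH^k(F_b)$ lies in this annihilator, for reasons of type. So $\F^pH^k(F_b)=\F^pQ^k$ for all $b$.
\end{proof}

Consider a fibration with K\"ahler fibres and trivial monodromy, and the following conditions:
\begin{enumerate}
\item[(a)] $X$ satisfies the $\del\delbar$-Lemma;
\item[(b)] $B$ satisfies the $\del\delbar$-Lemma;
\item[(c)] the periods are constant;
\item[(d)] $b_1(X)=b_1(B)+b_1(F)$.
\end{enumerate}

\begin{cor}\label{cor:four}
Conditions {\rm(b)}, {\rm(c)} and {\rm(d)} together imply {\rm(a)}. Condition {\rm(a)} together with any one of the other three implies all four.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, it is enough to deduce (c) from (a) and (b), and from (a) and (d). The first case is Theorem \ref{thm:leray}. In the second case, each restriction $H^k(X)\to H^k(F_b)$ is surjective by Lemma \ref{lemma:blanchard}. It is a morphism of Hodge structures, so $\F^pH^k(F_b)$ is the image of $\F^pH^k(X)$. This image does not depend on $b$.
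\end{proof}

\begin{quest}\label{quest}
Does {\rm(a)} alone imply the other three conditions?
\end{quest}

By Corollary \ref{cor:bundle}, Remark \ref{rem:polarized} and Corollary \ref{cor:four}, the answer is yes for fibre bundles, for polarized families, and whenever $b_1(F)=0$.

\section{Towers of bundles and torus actions}

\subsection{Towers of bundles}
For iterated bundles, the $\del\delbar$-Lemma can now be passed down one step at a time.

\begin{cor}\label{cor:towers}
Let $X=X_k\to X_{k-1}\to\cdots\to X_0=\{\mathrm{pt}\}$ be a tower of holomorphic fibre bundles with connected structure groups and compact connected K\"ahler fibres $F_k,\dots,F_1$. The following are equivalent:
\begin{itemize}
\item $X$ satisfies the $\del\delbar$-Lemma;
\item $b_1(X)=\sum_ib_1(F_i)$;
\item $X$ is K\"ahler.
\end{itemize}
\end{cor}

\begin{proof}
If $X$ satisfies the $\del\delbar$-Lemma, Corollary \ref{cor:bundle} and descending induction give $b_1(X_i)=b_1(X_{i-1})+b_1(F_i)$ for all $i$. This implies the second condition. Conversely, the second condition forces these equalities, because $b_1(X_i)\leq b_1(X_{i-1})+b_1(F_i)$ always holds. Then $X$ is K\"ahler, by Theorem \ref{thm:blanchard} and ascending induction. Finally, compact K\"ahler manifolds satisfy the $\del\delbar$-Lemma.
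\end{proof}

\subsection{Torus actions}
Corollary \ref{cor:bundle} covers free actions of complex tori. For actions that are not free we argue directly, with the equivariant Dolbeault complex of J.~B.~Carrell and D.~I.~Lieberman \cite{carrell-lieberman}.

\begin{thm}\label{thm:torus}
Let a compact complex torus $T$ act holomorphically and effectively on a connected $\del\delbar$-manifold $X$. Then every orbit map $T\to X$ induces a surjection $H^\bullet(X)\to H^\bullet(T)$.
\end{thm}

\begin{proof}
Let $v$ be the holomorphic vector field on $X$ defined by a non-zero element of the Lie algebra of $T$. It suffices to find a closed holomorphic $1$-form $\alpha$ with $\alpha(v)=1$. Indeed, the image of $H^1(X)$ in $H^1(T)$ then contains $H^{1,0}(T)$ and its conjugate, and these generate $H^\bullet(T)$.

The field $v$ has no zeros. In fact, the identity component of an isotropy group is a compact connected complex Lie group. It therefore acts trivially on the jets of holomorphic functions at the fixed point, and hence on $X$.

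Let $A^T$ be the double complex of $T$-invariant forms. By averaging, it satisfies the $\del\delbar$-Lemma. The contraction $\iota_v$ anticommutes with $\delbar$, because $v$ is holomorphic. The real and imaginary parts of $v$ both come from the Lie algebra of $T$. So on $A^T$ the Lie derivative along $v$ vanishes, and $\iota_v$ anticommutes with $\del$ as well.

The derivation $D:=\delbar+\iota_v$ of $A^T$ has square zero. An invariant Hermitian metric gives an invariant $(1,0)$-form $\theta$ with $\theta(v)=1$. The form $D\theta=1+\delbar\theta$ is invertible, and $1=D\left(\theta\wedge(D\theta)^{-1}\right)$. Hence $(A^T,D)$ is acyclic.

The two maps in \eqref{eq:formal-dolb}, taken for $A^T$, commute with $\iota_v$. They are quasi-isomorphisms for $\delbar$. Using the finite filtration by the holomorphic degree, we see that they are quasi-isomorphisms for $D$ too. So $\left(H_\del(A^T),\iota_v\right)$ is acyclic.

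In particular, the class of $1$ is the image under $\iota_v$ of a class in $H^{1,0}_\del(A^T)$. By the $\del\delbar$-Lemma, that class has a $d$-closed representative $\alpha$. Then $\alpha$ is holomorphic and $\alpha(v)=1$.
\end{proof}

\section{The role of the hypotheses}

\subsection{Periods and Betti numbers}
Let $\I_3$ be the Iwasawa manifold. It is the quotient of $\C^3$, with the product
\[ (z_1,z_2,z_3)\cdot(z_1',z_2',z_3')=(z_1+z_1',\;z_2+z_2',\;z_3+z_3'+z_1z_2')\;, \]
by the left action of $\Z[i]^3$. Put $E:=\C/\Z[i]$. The map $(z_1,z_2)\colon\I_3\to E^2$ is a principal $E$-bundle and $b_1(\I_3)=4$. So this fibration satisfies (b) and (c), but neither (d) nor (a).

The twistor fibration of a K3 surface over $\mathbb P^1$ has K\"ahler fibres and trivial monodromy. It satisfies (b) and (d), but not (c). By Corollary \ref{cor:four} it does not satisfy (a).

\subsection{Monodromy of order two}
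We use the automorphism $(z_1,z_2,z_3)\mapsto(iz_1,iz_2,-z_3)$ of $\I_3$. Its orbifold quotient is known to satisfy the $\del\delbar$-Lemma, see \cite{astt}. To make the action free, let $N:=\I_3\times E$ and
\[ \gamma(z_1,z_2,z_3,w)\;:=\;\left(iz_1,\;iz_2,\;-z_3,\;w+\tfrac14\right)\;. \]
Then $\gamma$ generates a free action of $\Z/4$ on $N$. It also induces a free action on the torus $E^3$ with coordinates $(z_1,z_2,w)$. Put $X:=N/\langle\gamma\rangle$ and $B:=E^3/\langle\gamma\rangle$. The projection $f\colon X\to B$ is a holomorphic bundle with fibre $E$, and its monodromy on $H^1(E)$ is $\{\pm1\}$.

\begin{prop}\label{prop:example}
The manifold $X$ satisfies the $\del\delbar$-Lemma and $B$ is K\"ahler. However, $b_1(X)\neq b_1(B)+b_1(E)$ and $f^*$ is not injective on $H^4(B)$. In particular, the Leray spectral sequence of $f$ does not degenerate at $E_2$.
\end{prop}

\begin{proof}
The flat metric of $E^3$ descends to $B$, so $B$ is K\"ahler.

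The forms $\varphi^1=dz_1$, $\varphi^2=dz_2$, $\varphi^3=dz_3-z_1dz_2$ and $dw$ are a basis of the left-invariant $(1,0)$-forms on $N$. They are closed, except that $d\varphi^3=-\varphi^{12}$, where $\varphi^{12}:=\varphi^1\wedge\varphi^2$. The manifold $N$ is a holomorphically parallelizable nilmanifold. For such a manifold, the left-invariant forms compute the de Rham cohomology, by K.~Nomizu \cite{nomizu}, and the Bott-Chern cohomology, by D.~Angella \cite{angella}. So both cohomologies of $X$ are computed by the left-invariant forms that are fixed by $\gamma$.

Let $C_j$ be the $i^j$-eigenspace of $\gamma^*$ on $\Lambda\langle\varphi^1,\varphi^2,\varphi^3\rangle$. The eigenspaces are as follows.
\begin{center}
\begin{tabular}{c||c|c|c|c}
$j$ & $0$ & $1$ & $2$ & $3$\\
\hline
basis of $C_j$ & $1,\ \varphi^{123}$ & $\varphi^1,\ \varphi^2$ & $\varphi^3,\ \varphi^{12}$ & $\varphi^{13},\ \varphi^{23}$
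\end{tabular}
\end{center}
The double complex of $\gamma$-fixed left-invariant forms is
\[ \Big(\bigoplus_{j=0}^3C_j\otimes\overline{C_j}\Big)\otimes\Lambda\langle dw,d\bar w\rangle\;. \]
Both differentials vanish on $C_j\otimes\overline{C_j}$ for $j\neq2$. The summand $C_2\otimes\overline{C_2}$ has the basis $\psi,\ \del\psi,\ \delbar\psi,\ \del\delbar\psi$, with $\psi:=\varphi^3\wedge\bar\varphi^3$. Hence this double complex satisfies the $\del\delbar$-Lemma, and so does $X$.

Both $H^1(X)$ and $H^1(B)$ are spanned by $dw$ and $d\bar w$, so $b_1(X)=b_1(B)=2$. The parallel form $\varphi^{12}\wedge\bar\varphi^{12}$ defines a non-zero class in $H^4(B)$. Its pull-back to $X$ is $\pm\del\delbar\psi$, which is exact.
\end{proof}

Thus the hypothesis on the monodromy cannot be weakened to finiteness, either in Theorem \ref{thm:main} or in Theorem \ref{thm:leray}.

\end{document}
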